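\documentclass{article}
\usepackage[a4paper]{geometry}
\usepackage{amsmath,amssymb,amsthm,mathrsfs}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{maintheorem}{Theorem}
\renewcommand{\themaintheorem}{\Alph{maintheorem}}
\theoremstyle{definition}
\newtheorem*{definition}{Definition}
\numberwithin{equation}{section}
\renewcommand{\labelenumi}{\textup{(\roman{enumi})}}

\DeclareMathOperator{\Det}{Det}
\newcommand{\SL}{\mathrm{SL}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\M}{\mathbf{M}}
\newcommand{\T}{\mathbf{T}}
\newcommand{\F}{\mathscr{F}}
\newcommand{\eps}{\varepsilon}

\title{\bf\large Classifying wild and singular integer hypertilings}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Karpenkov, Short, van Son, and Zabolotskii proved that every tame integer hypertiling comes from a Bhargava cube and three paths in generalised Farey graphs. Their theorem assumes that the cross sections are tame integer tilings, that the hypertiling is synchronised, and that its hyperdeterminant $N$ is nonzero. We assume only that the cross sections are integer tilings. For $N\neq0$ we show that every such hypertiling differs from a tame one only in the signs of its entries, and by determining the possible signs we obtain a one-to-one correspondence. We also describe all such hypertilings with $N=0$, and we extend the path model to all higher dimensions. Examples show that the remaining assumption cannot be dropped in even one direction, and that the reduction to signs fails in dimensions two and four.
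\end{abstract}

\section{Introduction}

The objective of this paper is to classify all integer hypertilings whose cross sections are integer tilings, whether or not they are tame. The subject began with Conway and Coxeter's description of positive integer friezes by triangulated polygons \cite{CC}. Following Morier-Genoud, Ovsienko, and Tabachnikov \cite{MOT}, Short \cite{Sh} classified tame $\SL_2$-tilings by pairs of paths in the Farey graph. In three dimensions, Demonet et al.\ \cite{DPRST} found that positivity and $\SL_2$ cross sections leave room for essentially one array. Karpenkov, Short, van Son, and Zabolotskii \cite{KSSZ} then introduced the much larger class of hypertilings and modelled the tame ones by triples of paths. Their Theorems~C and~D are the results that we strengthen.

Wild (that is, not tame) friezes and planar tilings have been studied by Bergeron and Reutenauer \cite{BR}, Cuntz \cite{Cu}, Zabolotskii \cite{Za}, and Eickhoff \cite{Ei}. They can be far from tame. For instance, the $\SL_2$-tiling
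\[
\begin{pmatrix}t&1&0\\-1&0&1\\0&-1&0\end{pmatrix}
\]
has determinant $\pm t$ however the signs of its entries are altered. We will find that in three dimensions a nonzero hyperdeterminant reduces all wildness to signs. These signs record choices of square roots on neighbouring cubes. Such choices also lie behind Leaf's coherent solutions of the Kashaev equation \cite{Le}, although we use no results from that work.

An \emph{index set} is a finite or infinite interval of at least three integers that includes $0$ and $1$. We fix index sets $\mathcal I$, $\mathcal J$, $\mathcal K$ and put $\Omega=\mathcal I\times\mathcal J\times\mathcal K$. The unit segments, squares, and cubes of $\Omega$ are its \emph{edges}, \emph{faces}, and \emph{cells}, and we use the same words for the subblocks of an array that they carry. The \emph{base cell} is $\{0,1\}^3$. A face is \emph{interior} if it lies in two cells, and a \emph{box} is a product of intervals. The \emph{parity} of the vertex $(i,j,k)$ is $i+j+k \bmod 2$.

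\subsection{Wild hypertilings}

We first recall the notions of \cite{KSSZ}. A \emph{Bhargava cube} is a 2-by-2-by-2 integer array, which we also view as a trilinear form on $\Z^2$. Slicing it in direction $s\in\{1,2,3\}$ gives a pair of matrices $(U\mid V)$ and a quadratic form
\[
Q_s(x,y)=\det(xU+yV)=x^2\det U+P_s\,xy+y^2\det V.
\]
The three forms have the same discriminant \cite{Bh}, which is the \emph{hyperdeterminant}
\begin{equation}\label{eq:det}
\Det=P_s^2-4\det U\det V .
\end{equation}

An \emph{integer tiling} is an integer matrix whose faces all have the same determinant, possibly zero. An \emph{$N$-hypertiling} is an array $\M\colon\Omega\longrightarrow\Z$, with entries $m_{ijk}$, whose cells all have hyperdeterminant $N$. Unlike \cite{KSSZ}, we allow $N=0$. The \emph{cross sections} of $\M$ are the matrices obtained by fixing one index.

\begin{definition}
A hypertiling is \emph{sectional} if all its cross sections are integer tilings.
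\end{definition}

An array is \emph{synchronised} if, for any three consecutive parallel faces $(U\mid V\mid W)$, the matrices $U+W$ and $V$ are linearly dependent. A sectional $N$-hypertiling with $N\neq 0$ is \emph{tame} if it is synchronised and its cross sections are tame. For a tiling of nonzero determinant, tameness means that all 3-by-3 subblocks are singular. We will not need the separate definition for determinant zero.

For a positive integer $R$, a \emph{path in the Farey graph $\F_R$} is a sequence of vectors $\alpha_i\in\Z^2$ with $\det(\alpha_i,\alpha_{i+1})=R$. It is \emph{minimal} if the integers $\det(\alpha_i,\alpha_j)$ have no common factor or, equivalently, if the $\alpha_i$ generate $\Z^2$. Let $A$ be a Bhargava cube and let $\alpha,\beta,\gamma$ be minimal paths in $\F_{R_1},\F_{R_2},\F_{R_3}$, indexed by $\mathcal I,\mathcal J,\mathcal K$, with
\[
(R_1R_2R_3)^2\Det A=N\neq0.
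\]
We call $(A,\alpha,\beta,\gamma)$ a \emph{path system} for $N$; the integers $R_s$ are not fixed in advance. By \cite[Theorem~D]{KSSZ}, the array $\T$ with entries
\begin{equation}\label{eq:paths}
t_{ijk}=A(\alpha_i,\beta_j,\gamma_k)
\end{equation}
is a tame $N$-hypertiling, and all tame $N$-hypertilings have this form. A triple $(g_1,g_2,g_3)\in\SL_2(\Z)^3$ acts on path systems, without changing $\T$, by sending the paths to $g_1\alpha,g_2\beta,g_3\gamma$ and the cube to $A(g_1^{-1}\cdot,g_2^{-1}\cdot,g_3^{-1}\cdot)$.

One more ingredient is needed for wild hypertilings.

\begin{definition}
Let $V$ be an interior face of a sectional hypertiling, lying in a cell $(U\mid V)$, and let $\pi\in\{0,1\}$. We call $V$ a \emph{$\pi$-mirror} if its two entries of parity $\pi$ are zero, and its other entries $v,v'$ and their neighbours $u,u'$ in $U$ satisfy $uv'\neq u'v$.

A \emph{sign pattern} is a pair $\eps=(\eps_0,\eps_1)$ of functions from cells to $\{\pm1\}$, both equal to $1$ on the base cell, such that $\eps_\pi$ agrees on two cells with a common face unless that face is a $\pi$-mirror.
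\end{definition}

We will see that it does not matter which of the two cells containing $V$ is used. To choose $\eps_\pi$ is to cut $\Omega$ along the $\pi$-mirrors and give an arbitrary sign to each piece that does not contain the base cell. Given a sign pattern $\eps$ of $\T$, we form $\eps\T$ by multiplying each nonzero entry of parity $\pi$ by $\eps_\pi(c)$, where $c$ is a cell containing that entry. The choice of $c$ is immaterial, because no $\pi$-mirror contains the entry.

\begin{maintheorem}\label{thmA}
Let $N$ be a nonzero integer. The map
\[
\SL_2(\Z)^3\Big\backslash
\left\{\parbox{4.6cm}{\centering\textnormal{path systems for $N$ with a sign pattern $\eps$ of $\T$}}\right\}
\quad\longrightarrow\quad
\left\{\parbox{2.7cm}{\centering\textnormal{sectional $N$-hypertilings}}\right\}
\]
given by $\M=\eps\T$, with $\T$ as in \eqref{eq:paths}, is a one-to-one correspondence. The following are equivalent: $\M$ is tame; $\M$ is synchronised; $\eps_0$ and $\eps_1$ are identically $1$.
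\end{maintheorem}

Theorem~\ref{thmA} is proved in Section~\ref{secA}. It is simplest when $N=1$. Combining it with \cite[Theorem~C]{KSSZ} and Lemma~\ref{lem:odd} below, we find that the sectional 1-hypertilings are exactly the arrays
\[
m_{ijk}=\pm(a_ic_je_k+b_id_jf_k),
\]
where $(a_i,b_i)$, $(c_j,d_j)$, $(e_k,f_k)$ are paths in $\F_1$ and the same sign is chosen for any two nonzero entries that are diagonally opposite in a face.

To illustrate the theorem, let $F_n$ denote the Fibonacci numbers and consider the tame 5-hypertiling $t_{ijk}=F_{2(i+j+k)}$. Its zeros on the plane $i+j+k=0$ support a staircase of mirrors, so we may negate the entries for which $i+j+k$ is negative and even. As a function of $i+j+k$ the result is
\[
\dots,\,21,\,-8,\,3,\,-1,\,0,\,1,\,3,\,8,\,21,\,\dots.
\]
This is a sectional 5-hypertiling in which \emph{every} cross section is wild, since the 3-by-3 Hankel matrix formed from $3,-1,0,1,3$ has determinant $-6$. For another example, the unsynchronised 49-hypertiling in the introduction of \cite{KSSZ} becomes tame when its third layer is negated.

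\subsection{Singular hypertilings}

When $N=0$, signs no longer account for all wildness.

\begin{maintheorem}\label{thmB}
An array $\M\colon\Omega\longrightarrow\Z$ is a sectional $0$-hypertiling if and only if, after permuting the directions, it has one of the following forms.
\begin{enumerate}
\item $\M=\eps\T$, where $\eps$ is a sign pattern of an integer array
\begin{equation}\label{eq:sing}
t_{ijk}=a_id_jf_k+b_ic_jf_k+b_id_je_k+\tau_{ijk}\,b_id_jf_k.
\end{equation}
Here each of $(a_i,b_i)$, $(c_j,d_j)$, $(e_k,f_k)$ is a sequence in $\Q^2$ whose consecutive terms have constant nonzero determinant, and $\tau$ takes a constant rational value on each of the boxes into which $\Omega$ is cut by the planes on which $b_i$, $d_j$, or $f_k$ vanishes.
\item $\M$ vanishes outside a family of boxes, no two of which meet the same cell. For each box, either $m_{ijk}=x_iy_jz_k$ on it, or it is a slab $\mathcal I_0\times\mathcal J\times\mathcal K$ on which $m_{ijk}=x_in_{jk}$ for an integer tiling $(n_{jk})$. The factors $x_i,y_j,z_k$ are rational.
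\end{enumerate}
\end{maintheorem}

The proof is in Section~\ref{secB}. Unlike those of Theorem~\ref{thmA}, these parameters are not unique, and they are subject to the integrality of $\M$. The appearance of arbitrary planar tilings in (ii) is unavoidable, since stacking copies of any of them gives a sectional 0-hypertiling.

\subsection{Higher dimensions}

Now consider arrays on a product of $d$ index sets. Cells are subblocks of format $2\times\dots\times2$, and each has a hyperdeterminant \cite[Chapter~14]{GKZ}. We define \emph{synchronised} as before, with facets of cells in place of faces.

\begin{maintheorem}\label{thmC}
Let $d\geqslant3$, and let $\M$ be a $d$-dimensional integer array with at least one cell of nonzero hyperdeterminant. Then $\M$ is synchronised if and only if
\begin{equation}\label{eq:high}
m_{i_1\dots i_d}=A(\gamma^1_{i_1},\dots,\gamma^d_{i_d})
\end{equation}
for an integer multilinear form $A$ and minimal paths $\gamma^s$ in Farey graphs $\F_{R_s}$. These are unique up to the action of $\SL_2(\Z)^d$, and all cells then have the same hyperdeterminant.

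Furthermore, $\M$ is synchronised whenever its two-dimensional cross sections are integer tilings and no 2-by-2 subblock has two diagonally opposite zeros.
\end{maintheorem}

The last assertion extends an observation of \cite{KSSZ} about positive hypertilings in dimension three. We prove Theorem~\ref{thmC} in Section~\ref{secC}, where we also show that the analogue of Theorem~\ref{thmA} is false for $d=4$.

It is natural to ask whether \emph{every} integer hypertiling with $N\neq0$ is tame up to signs. In Section~\ref{secD} we show that this fails for positive 1-hypertilings, and that it fails even when the cross sections in two directions are tame $\SL_2$-tilings. We do not classify hypertilings that are not sectional.

\section{Mirrors and creases}\label{sec:creases}

In this section $\M$ is a sectional $N$-hypertiling, none of whose faces is the zero matrix. By \eqref{eq:det}, the last condition is automatic if $N\neq0$.

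Let $V$ be an interior face, lying between faces $U$ and $W$. We say that $V$ is \emph{flat} if $U+W=\lambda V$ for some (necessarily unique) rational $\lambda$, and otherwise we call $V$ a \emph{crease}. Thus $\M$ is synchronised if and only if it has no creases.

By symmetry we may suppose that $V$ is parallel to directions 1 and 2. Write $V=\left(\begin{smallmatrix}v_1&v_2\\v_3&v_4\end{smallmatrix}\right)$, and similarly for $U$ and $W$, and put
\[
[pq]=u_pv_q-u_qv_p,\qquad [pq]'=v_pw_q-v_qw_p,\qquad z_p=(u_p+w_p,\,v_p).
\]
Then
\begin{equation}\label{eq:z}
\det(z_p,z_q)=[pq]-[pq]'.
\end{equation}
The four faces of the cell $(U\mid V)$ other than $U$ and $V$ have determinants $[12]$, $[34]$, $[13]$, $[24]$, and for this cell
\begin{equation}\label{eq:P}
P_1=[14]-[23],\qquad P_2=[14]+[23].
\end{equation}
The same statements hold with primes for $(V\mid W)$. Since $\M$ is sectional, the four determinants are the same for both cells, so \eqref{eq:det} gives
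\begin{equation}\label{eq:sq}
P_s'=\pm P_s,\qquad s=1,2.
\end{equation}

By \eqref{eq:P}, a face whose entries of parity $\pi$ vanish has $P_1=\pm P_2$, and it is a $\pi$-mirror if and only if these numbers are nonzero. By \eqref{eq:sq}, this condition does not depend on the cell used. No face is both a 0-mirror and a 1-mirror.

\begin{lemma}\label{lem:local}
Let $s$ be a direction parallel to the interior face $V$.
\begin{enumerate}
\item If $V$ is flat, then $P_s'=P_s$.
\item If $V$ is a crease, then $P_s'=-P_s\neq0$ and $V$ is a $\pi$-mirror for some $\pi$. The vector $z_p$ is zero precisely at the two vertices of parity $\pi$.
\end{enumerate}
\end{lemma}
\begin{proof}
Since $V\neq0$, the face is flat if and only if all six determinants \eqref{eq:z} vanish. With \eqref{eq:P} this gives (i).

The four determinants \eqref{eq:z} that belong to edges of $V$ always vanish. If $V$ is a crease, then one of the other two does not, say $\det(z_1,z_4)\neq0$; the other case is alike. Each of $z_2$ and $z_3$ is then parallel to two independent vectors, so $z_2=z_3=0$. In particular $v_2=v_3=0$, and $P_s-P_s'=\det(z_1,z_4)\neq0$. Now \eqref{eq:sq} gives $P_s'=-P_s\neq0$, so $V$ is a mirror.
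\end{proof}

We call $\pi$ the \emph{parity} of the crease. The next lemma says that the creases of each parity form a surface with no boundary inside $\Omega$.

\begin{lemma}\label{lem:closed}
An edge that lies in four cells lies in an even number of creases of each parity.
\end{lemma}
\begin{proof}
Let the edge $e$ have direction $s$. As we circle $e$, the number $P_s$ is unchanged at flat faces, and it is nonzero and changes sign at creases. Hence the total number of creases containing $e$ is even. If the entry at one end of $e$ is nonzero, then all these creases have the parity of the other end, and we are done.

Suppose that both entries on $e$ are zero. The four faces containing $e$ form two coplanar pairs, and the two faces of a pair have the same vectors $z_p$ at the ends of $e$. Suppose that one face of a pair is a crease of parity $\pi$. By Lemma~\ref{lem:local}, $z_p=0$ at the end of parity $\pi$, and at the other end $z_p=(a,0)$ with $a\neq0$. The second fact shows that the other face of the pair is a crease, and the first shows that its parity is $\pi$. So the creases of each parity come in pairs.
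\end{proof}

\begin{theorem}\label{thm:unfold}
For each sign pattern $\eps$ of $\M$, the array $\eps\M$ is a sectional $N$-hypertiling with the same mirrors as $\M$. There is exactly one $\eps$ for which $\eps\M$ has no creases.
\end{theorem}
\begin{proof}
On a cell $c$ we multiply the even entries by $\eps_0(c)$ and the odd entries by $\eps_1(c)$. Each term of a face determinant is a product of two entries of equal parity, and by \eqref{eq:P} each term of $P_s$ is a product of two entries of opposite parity. Hence face determinants are unchanged and $P_s$ is multiplied by $\eps_0(c)\eps_1(c)$. This proves the first assertion.

At most one of $\eps_0$ and $\eps_1$ changes across a given face, and if one does, then $P_s\neq0$ for the directions $s$ parallel to that face. By Lemma~\ref{lem:local}, passing from $\M$ to $\eps\M$ therefore turns a flat face into a crease, or a crease into a flat face, exactly when $\eps_0$ or $\eps_1$ changes across it. Consequently, $\eps\M$ has no creases if and only if each $\eps_\pi$ changes precisely across the creases of $\M$ of parity $\pi$.

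This forces $\eps_\pi(c)=(-1)^n$, where $n$ is the number of such creases crossed by a chain of adjacent cells from the base cell to $c$. The adjacency graph of the cells is the grid graph of a box, so its cycles are generated by the 4-cycles around edges. By Lemma~\ref{lem:closed}, the parity of $n$ is independent of the chain. The resulting pair $\eps$ is a sign pattern by Lemma~\ref{lem:local}(ii).
\end{proof}

\section{Recurrences and paths}

Next we show that an array without creases comes from paths. The use of linear recurrences here follows \cite{BR} and \cite{KSSZ}, except that we obtain the recurrences without assuming that cross sections are tame. We write $X_i$, $Y_j$, and $Z_k$ for the determinants of the cross sections of a sectional hypertiling in the three directions.

\begin{lemma}\label{lem:rec}
Let $\T$ be a sectional $N$-hypertiling with no zero faces and no creases, and let $k\pm1\in\mathcal K$. If $N\neq0$ or $Z_k\neq0$, then there is a rational $\lambda_k$ with
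\[
t_{i,j,k-1}+t_{i,j,k+1}=\lambda_kt_{ijk},\qquad\text{for all $i\in\mathcal I$, $j\in\mathcal J$}.
\]
The same holds in the other two directions.
\end{lemma}
\begin{proof}
By Lemma~\ref{lem:local}(i), $P_3$ takes a single value $P$ on the cells between levels $k-1$ and $k$, and a single value $P'$ on those between levels $k$ and $k+1$. Let $V$ be a face at level $k$, with $U+W=\lambda V$. Expanding $\det(xV+yW)=\det(-yU+(x+\lambda y)V)$ gives
\[
P'=2\lambda Z_k-P,\qquad Z_{k+1}=Z_{k-1}-\lambda P+\lambda^2Z_k.
\]
If $Z_k\neq0$, then the first equation determines $\lambda$. If $Z_k=0$, then $P^2=N\neq0$ and the second does. In both cases $\lambda$ is independent of $V$.
\end{proof}

We state the next lemma in all dimensions. Its uniqueness assertion is close to \cite[Theorem~2.2]{KSSZ}.

\begin{lemma}\label{lem:factor}
Let $\M$ be a $d$-dimensional integer array. Suppose that, for each direction $s$, the lines of $\M$ in direction $s$ satisfy a common recurrence $x_{i-1}+x_{i+1}=\lambda^s_ix_i$ with rational coefficients, and the slices $i_s=0$ and $i_s=1$ of $\M$ are linearly independent. Then $\M$ has the form \eqref{eq:high}, with $A$ integral and the paths minimal, uniquely up to $\SL_2(\Z)^d$.
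\end{lemma}
\begin{proof}
Let $L_s$ be the group of integer solutions of the $s$th recurrence. It embeds in $\Z^2$ by $x\mapsto(x_0,x_1)$, and it has rank 2 because it contains two independent lines of $\M$.

Let $a,b\in L_s$ be independent, and put $\gamma_i=(a_i,b_i)$. The recurrence shows that $\det(\gamma_i,\gamma_{i+1})$ is a nonzero constant. For $(p,q)\in\Q^2$, the sequence $pa+qb$ lies in $L_s$ if and only if $(p,q)$ lies in the dual of the lattice generated by the $\gamma_i$. So $a,b$ is a basis of $L_s$ if and only if the $\gamma_i$ generate $\Z^2$. Hence $\gamma$ is a minimal path if and only if $a,b$ is a basis with $a_0b_1-b_0a_1>0$. Such bases form a single $\SL_2(\Z)$ orbit.

Choose such a path $\gamma^s$ for each $s$, and let $A$ be the unique rational multilinear form for which \eqref{eq:high} holds on $\{0,1\}^d$. The recurrences extend \eqref{eq:high} to the whole array. Since each path generates $\Z^2$, the form $A$ is integral.

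In any representation \eqref{eq:high}, the lines of $\M$ in direction $s$ are combinations of the two coordinate sequences of $\gamma^s$. These two sequences therefore span $L_s\otimes\Q$, so they lie in $L_s$. By the second paragraph, $\gamma^s$ is unique up to $\SL_2(\Z)$. The paths then determine $A$.
\end{proof}

\section{Proof of Theorem~\ref{thmA}}\label{secA}

The array $\T$ of a path system is a tame $N$-hypertiling, so it is sectional and has no creases. By Theorem~\ref{thm:unfold}, $\eps\T$ is a sectional $N$-hypertiling. Hence the map is well defined.

Let $\M$ be a sectional $N$-hypertiling. Theorem~\ref{thm:unfold} supplies a sign pattern $\eps$ for which $\T=\eps\M$ has no creases. The two arrays have the same mirrors, so $\eps$ is a sign pattern of $\T$, and $\M=\eps\T$. By Lemma~\ref{lem:rec}, $\T$ satisfies recurrences in all three directions. The two slices of its base cell in any direction are independent, because $N\neq0$. Lemma~\ref{lem:factor} now expresses $\T$ in the form \eqref{eq:paths}. The base cell is the image of $A$ under matrices of determinants $R_1,R_2,R_3$, so $N=(R_1R_2R_3)^2\Det A$. Hence the map is surjective.

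Suppose that $\M=\eps\T$, where $\T$ comes from a path system. Then $\eps$ is a sign pattern of $\M$ and $\eps\M=\T$ has no creases. By Theorem~\ref{thm:unfold}, $\M$ determines $\eps$ and hence $\T$, and by Lemma~\ref{lem:factor}, $\T$ determines the path system up to $\SL_2(\Z)^3$. Hence the map is injective.

Finally, a tame hypertiling is synchronised by definition. If $\M$ is synchronised, then it has no creases, so $\eps$ is trivial by uniqueness. If $\eps$ is trivial, then $\M=\T$ is tame. \qed

\section{Sign patterns}

For odd $N$, sign patterns can be read from the positions of the zeros alone.

\begin{lemma}\label{lem:odd}
Let $\T$ be a tame $N$-hypertiling with $N$ odd. Its sign patterns correspond bijectively to the assignments of signs to its nonzero entries that are positive on the base cell and that agree on any two nonzero entries diagonally opposite in a face.
\end{lemma}
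\begin{proof}
A sign pattern clearly gives such an assignment. Conversely, every $P_s$ is odd by \eqref{eq:det}, so each cell $c$ has nonzero entries of both parities. Any two vertices of $c$ of parity $\pi$ are diagonally opposite in a face, so an assignment determines a sign $\eps_\pi(c)$. Since $P_s\neq0$, an interior face that is not a $\pi$-mirror has a nonzero entry of parity $\pi$, and $\eps_\pi$ does not change across it.
\end{proof}

By \eqref{eq:det}, hyperdeterminants are congruent to 0 or 1 modulo 4. Sign patterns are needed for every nonzero value.

\begin{theorem}
For each nonzero $N\equiv0,1\pmod4$ there are uncountably many wild sectional $N$-hypertilings on $\Z^3$.
\end{theorem}
\begin{proof}
Write $N=p^2+4q$ with $p\in\{1,2\}$. Let $\T$ have base cell
\[
\left(\begin{matrix}p&q\\1&0\end{matrix}\ \middle\vert\ \begin{matrix}1&0\\0&1\end{matrix}\right),
\]
and let its entries change sign when any index increases by 2. This is the tame $N$-hypertiling given by that cube and three copies of the periodic path $(1,0),(0,1),(-1,0),(0,-1),\dotsc$. Since $p\neq0$, every face at an odd level $k$ is a 0-mirror. These faces cut $\Z^3$ into infinitely many pieces, so there are uncountably many sign patterns, and Theorem~\ref{thmA} applies.
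\end{proof}

\section{Proof of Theorem~\ref{thmB}}\label{secB}

We say that a cube is \emph{dependent in direction $s$} if its two slices in that direction are linearly dependent. In this case $Q_r=0$ for both $r\neq s$.

\begin{lemma}\label{lem:cubes}
Let $A$ be a Bhargava cube.
\begin{enumerate}
\item If $Q_s=0$, then $A$ is dependent in a direction other than $s$, so at least two of its forms vanish.
\item If $Q_1\neq0$ and $Q_2=Q_3=0$, then $A$ is dependent in direction 1.
\item If all three forms vanish, then $A=x\otimes y\otimes z$ for some $x,y,z\in\Q^2$.
\item If no form vanishes and $\Det A=0$, then $A=a\otimes d\otimes f+b\otimes c\otimes f+b\otimes d\otimes e$ for some bases $(a,b)$, $(c,d)$, $(e,f)$ of $\Q^2$.
\end{enumerate}
\end{lemma}
\begin{proof}
These facts are classical, and we include the short argument. For (i), suppose that $\det(xU+yV)$ vanishes identically and that $U\neq0$, say. After row and column operations $U=\left(\begin{smallmatrix}1&0\\0&0\end{smallmatrix}\right)$. Then $v_4=v_2v_3=0$, so $U$ and $V$ share a zero row or a zero column.

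For (ii), apply (i) to $Q_2$; dependence in direction 3 would give $Q_1=0$. In (iii), part (i) shows that $A$ is the tensor product of a nonzero vector and a matrix, and the matrix must be singular.

In (iv), $Q_3$ has a rational double root. Changing basis in direction 3 gives $A=U\otimes e+V\otimes f$, where $\det(xU+yV)=y^2\det V\neq0$. Since $A$ is not dependent in direction 3, $U=b\otimes d$ with $b,d\neq0$. Extend $b$ and $d$ to bases $(a,b)$ and $(c,d)$. The coefficient of $a\otimes c$ in $V$ is zero, and those of $a\otimes d$ and $b\otimes c$ are not. Adjusting $a$ and $c$ gives $V=a\otimes d+b\otimes c$.
\end{proof}

Let us first check that the arrays in Theorem~\ref{thmB} are sectional 0-hypertilings. In (i), formula \eqref{eq:sing} holds on each cell with a single value of $\tau$. Let $R_1$ and $R_2$ be the constant determinants of the first two sequences. A cell between levels $k$ and $k+1$ has
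\begin{equation}\label{eq:Qsing}
Q_3(x,y)=-R_1R_2(f_kx+f_{k+1}y)^2,
\end{equation}
and similarly in the other directions. So $\T$ is a sectional 0-hypertiling. None of its forms vanishes, so it has no zero face, and Theorem~\ref{thm:unfold} shows that $\eps\T$ is a sectional 0-hypertiling too. In (ii), every cell is dependent in direction 1, so it has $Q_2=Q_3=0$ and hyperdeterminant 0. A cross section with $i$ fixed is either a multiple of an integer tiling or has only singular faces.

Conversely, let $\M$ be a sectional 0-hypertiling. By \eqref{eq:det}, the form $Q_1$ of a cell between levels $i$ and $i+1$ vanishes if and only if $X_i=X_{i+1}=0$. Thus its vanishing depends only on $i$, and likewise for $Q_2$ and $Q_3$. There are two cases.

\medskip\noindent
\emph{Case 1: cross sections of nonzero determinant occur in at least two directions.} Say $X_i\neq0$ and $Y_j\neq0$. Between any two consecutive levels in direction 3 there is a cell meeting both of these cross sections. It has $Q_1,Q_2\neq0$, so $Q_3\neq0$ by Lemma~\ref{lem:cubes}(i). Therefore $Q_3\neq0$ on all cells, and some $Z_k$ is nonzero. By symmetry no form of any cell vanishes. In particular no face is zero, and Theorem~\ref{thm:unfold} gives $\M=\eps\T$, where $\T$ has no creases and has the same determinants $X_i,Y_j,Z_k$.

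Write the base cell of $\T$ as in Lemma~\ref{lem:cubes}(iv). Extend $e=(e_0,e_1)$ and $f=(f_0,f_1)$ to sequences on $\mathcal K$ by the recurrence $x_{k-1}+x_{k+1}=\lambda_kx_k$, where $\lambda_k$ comes from Lemma~\ref{lem:rec} if $Z_k\neq0$, and $\lambda_k=0$ otherwise. Extend $a,b,c,d$ in the same manner. The three sequences of pairs then have constant nonzero determinants.

Call a cell \emph{good} if \eqref{eq:sing} holds on it with a single value of $\tau$. This value is unique, because $b_id_jf_k$ does not vanish on a whole cell. The base cell is good. Consider a good cell and an interior face $V$ of it, say at level $k$, with $U+W=\lambda V$. Let $W$ be the face outside the cell, at level $k'=k\pm1$. Then $W$ differs from the value given by \eqref{eq:sing}, with the same $\tau$, by $(\lambda-\lambda_k)V$.

If $f_k\neq0$, then $Z_k\neq0$ by \eqref{eq:Qsing}, so $\lambda=\lambda_k$ and the neighbouring cell is good with the same $\tau$. If $f_k=0$, then $f_{k'}\neq0$ and $V$ has entries $b_id_je_k$, so the neighbouring cell is good with value $\tau+(\lambda-\lambda_k)e_k/f_{k'}$. Hence all cells are good, and $\tau$ changes only across planes on which $b_i$, $d_j$, or $f_k$ vanishes. This is form (i).

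\medskip\noindent
\emph{Case 2: after permuting the directions, all $Y_j$ and $Z_k$ are zero.} Suppose that $X_i\neq0$, and let $i'=i\pm1$ belong to $\mathcal I$. By Lemma~\ref{lem:cubes}(ii), each face at level $i'$ is a multiple of the opposite face at level $i$. Adjacent faces at level $i$ share an edge, which is nonzero because $X_i\neq0$, so all the multipliers are equal. Thus either level $i'$ is zero, or it is a nonzero multiple of level $i$ and $X_{i'}\neq0$. Each maximal run of indices with $X_i\neq0$ therefore gives a slab as in (ii), and any level next to that slab is zero.

Replace these slabs by zeros, and let $S$ be the support of what remains. By Lemma~\ref{lem:cubes}(iii), $S$ meets each cell in a product set. Such a set is connected by edges, so no cell meets two components of $S$. Also, if $S$ contains three vertices of a face, then it contains the fourth. Consecutive steps in different directions of an edge path in $S$ can therefore be interchanged. Given $p$ and $q$ in one component, we join them by an edge path and move all steps in direction $s$ to the front. This shows that the component contains the segment from $p$ to the point obtained by replacing $p_s$ with $q_s$. Hence the component is a box.

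On this box the entries are nonzero and the faces are singular, so the ratio $m_{i+1,j,k}/m_{ijk}$ depends only on $i$, and similarly in the other directions. Therefore $m_{ijk}=x_iy_jz_k$ there. This is form (ii). \qed

\section{Hypertilings in higher dimensions}\label{secC}

We use two properties of the hyperdeterminant of a $d$-linear form $A$ on $\mathbb C^2$ \cite[Chapter~14]{GKZ}. It is invariant under $\SL_2(\mathbb C)^d$. It vanishes if and only if there are nonzero vectors $x_1,\dots,x_d$ with $A(x_1,\dots,x_{s-1},\,\cdot\,,x_{s+1},\dots,x_d)=0$ for every $s$.

\begin{lemma}\label{lem:ridge}
If $d\geqslant4$ and $A(x_1,x_2,\cdot,\dots,\cdot)=0$ for some nonzero $x_1$ and $x_2$, then $\Det A=0$.
\end{lemma}
\begin{proof}
Choose bases $(x_1,x_1')$ and $(x_2,x_2')$ and nonzero vectors $x_5,\dots,x_d$. For each $x_4$ we have two linear forms $A(x_1',x_2,\cdot,x_4,\dots,x_d)$ and $A(x_1,x_2',\cdot,x_4,\dots,x_d)$. Their determinant is a quadratic form in $x_4$, so for some $x_4\neq0$ they have a common zero $x_3\neq0$. These vectors satisfy the vanishing criterion.
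\end{proof}

\begin{proof}[Proof of Theorem~\ref{thmC}]
In a path, $\gamma_{i-1}+\gamma_{i+1}$ is a multiple of $\gamma_i$. So an array of the form \eqref{eq:high} is synchronised.

Conversely, suppose that $\M$ is synchronised. Opposite facets of a cell $(U\mid V)$ with hyperdeterminant $N\neq0$ are independent, by \eqref{eq:det} or Lemma~\ref{lem:ridge}. In particular $V\neq0$, so the next cell is $(V\mid\lambda V-U)$ for some $\lambda$. It is obtained by a transformation of determinant 1, so it too has hyperdeterminant $N$. The same applies to the previous cell, and therefore all cells have hyperdeterminant $N$.

If $d=3$, then $\M$ is sectional by \eqref{eq:z}, and Lemma~\ref{lem:rec} provides recurrences in each direction. If $d\geqslant4$, then two adjacent facets in one hyperplane overlap in a subblock that is nonzero by Lemma~\ref{lem:ridge}. They therefore have the same $\lambda$, and again we obtain recurrences. Lemma~\ref{lem:factor} gives \eqref{eq:high} and its uniqueness.

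For the last assertion, take consecutive facets $(U\mid V\mid W)$ and put $z_p=(u_p+w_p,v_p)$ for each vertex $p$ of $V$. By \eqref{eq:z}, the vectors at adjacent vertices are dependent. Any two vertices of $V$ at distance 2 have a common neighbour with nonzero entry. It follows that every vertex has a neighbour in the support of $V$ and, by induction on distance, that the support is connected by edges. So $(u_p+w_p)/v_p$ is constant on the support, and $u_p+w_p=0$ elsewhere. Hence $U+W$ is a multiple of $V$.
\end{proof}

Without the condition on zeros, signs do not suffice in dimension four.

\begin{theorem}
There is a four-dimensional integer array that no change of signs brings to the form \eqref{eq:high}, although its cells all have the same nonzero hyperdeterminant and each of its three-dimensional cross sections is a sectional hypertiling (possibly of hyperdeterminant zero).
\end{theorem}
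\begin{proof}
Consider the cube
\[
H(x,y)=\left(\begin{matrix}x&0\\0&1\end{matrix}\ \middle\vert\ \begin{matrix}-4&1\\2&y\end{matrix}\right),\qquad \Det H(x,y)=(xy+4)^2+8x.
\]
Put $G_{-1}=H(0,0)$, $G_0=H(1,1)-H(0,0)$, and $G_1=-H(4,0)$. Define $\M$ on $\Z^3\times\{-1,0,1\}$ by placing $G_l$ on $\{0,1\}^3\times\{l\}$ and letting the entries change sign when any of the first three indices increases by 2.

A step in one of the first three directions takes a subblock $(U\mid V)$ to $(V\mid-U)$, which preserves determinants and hyperdeterminants. In the fourth direction, note that $G_0$ has support $\{(0,0,0),(1,1,1)\}$ and $G_{-1}+G_1$ has support $\{(0,0,0)\}$. On each edge or face of the unit cube, $G_{-1}+G_1$ is therefore a multiple of $G_0$. So within a cross section of dimension two or three, this step is also a transformation of determinant 1. This proves the assertion about cross sections.

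By Schl\"afli's formula \cite[Proposition~4]{HSYY}, the hyperdeterminant of a four-dimensional cell $(G\mid G')$ is $1/256$ times the discriminant of the binary quartic $\Det(xG+yG')$. This discriminant is unchanged by substitutions in $\mathrm{GL}_2(\Z)$. We have
\begin{align*}
\Det(G_{-1}+xG_0)&=\Det H(x,x)=x^4+8x^2+8x+16,\\
\Det(-G_1+(x-2)G_0)&=\Det H(x+2,x-2)=x^4+8x+16.
\end{align*}
The discriminant of $x^4+px^2+qx+r$ is
\[
(16p^4r-4p^3q^2-128p^2r^2+144pq^2r)-27q^4+256r^3.
\]
For $q=8$ and $r=16$, the bracket vanishes at both $p=0$ and $p=8$. So both discriminants equal $2^{12}\cdot229$, and all cells have the same nonzero hyperdeterminant.

Finally, the lines in the fourth direction over $(0,0,0)$ and $(1,1,1)$ are $(0,1,-4)$ and $(0,1,0)$. No change of signs makes them satisfy a common recurrence $x_{-1}+x_1=\lambda x_0$, as \eqref{eq:high} would require.
\end{proof}

\section{Hypertilings that are not sectional}\label{secD}

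We conclude by showing that Theorem~\ref{thmA} needs its hypothesis on cross sections in all three directions, and that positivity is no substitute for it.

\begin{theorem}
There is a 5-hypertiling on $\Z^3$ whose cross sections in two directions are tame $\SL_2$-tilings and which no change of signs makes sectional.
\end{theorem}
\begin{proof}
Define a path $\alpha_n=(a_n,b_n)$ in $\F_1$ by $\alpha_0=(1,0)$, $\alpha_1=(1,1)$, and $\alpha_{n-1}+\alpha_{n+1}=\lambda_n\alpha_n$, where $\lambda_n=3$ for $n\leqslant1$ and $\lambda_n=-3$ for $n\geqslant2$. Let $m_{ijk}=a_{i+j}+kb_{i+j}$. The cross sections with $i$ or $j$ fixed have rank 2 and their faces have determinant 1. The cell with least vertex $(i,j,k)$, where $i+j=n-1$, has
\[
Q_1(x,y)=\det(x\alpha_{n-1}+y\alpha_{n},\,x\alpha_{n}+y\alpha_{n+1})=x^2+\lambda_nxy+y^2,
\]
so its hyperdeterminant is 5.

Now $a_{-2},\dots,a_3$ are $5,2,1,1,2,-7$, so the cross section $k=0$ has faces $\left(\begin{smallmatrix}5&2\\2&1\end{smallmatrix}\right)$ and $\left(\begin{smallmatrix}1&2\\2&-7\end{smallmatrix}\right)$. After any change of signs, their determinants lie in the disjoint sets $\{\pm1,\pm9\}$ and $\{\pm3,\pm11\}$.
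\end{proof}

\begin{theorem}
For $n\geqslant3$ there are at least $2^{n^3/8}$ hypertilings of hyperdeterminant $1$ on $\{0,\dots,n-1\}^3$ with entries in $\{1,2,3\}$. At most $7^{12n}$ of them agree with a tame hypertiling up to signs.
\end{theorem}
\begin{proof}
Put $m_{ijk}=1$ when $k$ is odd. Choose $m_{ijk}\in\{1,3\}$ freely when $i$, $j$, $k$ are all even, and put $m_{ijk}=2$ otherwise. Each cell consists of a face of ones opposite a face with entries $x,2,2,2$, where $x\in\{1,3\}$, so its hyperdeterminant is $(x-2)^2=1$.

A tame hypertiling is determined by its base cell and the coefficients of Lemma~\ref{lem:rec}. Since its faces are nonzero, it is therefore determined by the entries with at least two indices in $\{0,1\}$. There are at most $12n$ of these, and here each lies between $-3$ and $3$.
\end{proof}

\begin{thebibliography}{99}
\bibitem{BR} F.~Bergeron and C.~Reutenauer, \emph{$SL_k$-tilings of the plane}, Illinois J. Math. \textbf{54} (2010), 263--300.
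\bibitem{Bh} M.~Bhargava, \emph{Higher composition laws I: A new view on Gauss composition, and quadratic generalizations}, Ann. of Math. (2) \textbf{159} (2004), 217--250.
\bibitem{CC} J.~H.~Conway and H.~S.~M.~Coxeter, \emph{Triangulated polygons and frieze patterns}, Math. Gaz. \textbf{57} (1973), 87--94, 175--183.
\bibitem{Cu} M.~Cuntz, \emph{On wild frieze patterns}, arXiv:1504.07048.
\bibitem{DPRST} L.~Demonet, P.-G.~Plamondon, D.~Rupel, S.~Stella, and P.~Tumarkin, \emph{$\SL_2$-tilings do not exist in higher dimensions (mostly)}, arXiv:1604.02491.
\bibitem{Ei} L.~Eickhoff, \emph{Wild frieze patterns over the integers}, arXiv:2609.20967.
\bibitem{GKZ} I.~M.~Gelfand, M.~M.~Kapranov, and A.~V.~Zelevinsky, \emph{Discriminants, resultants, and multidimensional determinants}, Birkh\"auser, 1994.
\bibitem{HSYY} P.~Huggins, B.~Sturmfels, J.~Yu, and D.~S.~Yuster, \emph{The hyperdeterminant and triangulations of the 4-cube}, Math. Comp. \textbf{77} (2008), 1653--1679; arXiv:math/0602149.
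\bibitem{KSSZ} O.~Karpenkov, I.~Short, M.~van Son, and A.~Zabolotskii, \emph{Classifying integer tilings and hypertilings}, arXiv:2601.21445.
\bibitem{Le} A.~Leaf, \emph{The Kashaev equation and related recurrences}, arXiv:1805.04197.
\bibitem{MOT} S.~Morier-Genoud, V.~Ovsienko, and S.~Tabachnikov, \emph{$\SL_2(\Z)$-tilings of the torus, Coxeter--Conway friezes and Farey triangulations}, Enseign. Math. \textbf{61} (2015), 71--92.
\bibitem{Sh} I.~Short, \emph{Classifying $\SL_2$-tilings}, Trans. Amer. Math. Soc. \textbf{376} (2023), 1--38.
\bibitem{Za} A.~Zabolotskii, \emph{Wildest $\SL_2$-tilings}, arXiv:2508.09773.
\end{thebibliography}

\end{document}
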